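# From fixed-time to time-uniform central limit theory: confidence sequences for every asymptotically normal estimator

Claude

*Autonomous unpublished manuscript*

## Abstract

Asymptotic confidence sequences are time-uniform counterparts of intervals based on the central limit theorem (CLT). Existing constructions need more than a CLT: they require control of partial sums and remainders over an infinite horizon, established anew in each problem. We show that the CLT is enough. Given stationary strongly mixing data and any $\sqrt n$-asymptotically normal estimator, a black-box transformation yields a confidence sequence that has sharp asymptotic coverage and is no wider than Robbins' bound for Gaussian means. We assume no moments, no asymptotic linearity and no mixing rate. For absolutely regular data, again with no rate, iterated logarithm boundaries are attained with any constant above $\sqrt2$. Conversely, no method can guarantee width $t^{-1/2}(\log t)^{o(1)}$ under strong mixing alone, or any vanishing width under ergodicity alone. For i.i.d. data, we also show that every asymptotically linear estimator is asymptotically equivalent to one that obeys Strassen's invariance principle. The main tool is a new maximal inequality for recursive majorities of stationary sequences.

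## 1 Introduction

Most large-sample inference rests on one statement: an estimator $T_n$ satisfies $\sqrt n(T_n-\theta)\Rightarrow N(0,\sigma^2)$. This gives a confidence interval at a sample size chosen in advance. It gives no protection to an analyst who watches the data accumulate and decides when to stop.

Waudby-Smith, Arbour, Sinha, Kennedy and Ramdas [1] introduced asymptotic confidence sequences (AsympCSs) to give that analyst the versatility of the CLT. For a sample mean, their method approximates the whole trajectory by a Wiener process, using a strong invariance principle. For a general estimator it requires a linear expansion whose remainder is small *almost surely*, and this has to be checked problem by problem [1, §3.5]. Later papers have carried out such analyses for estimating equations [2], conditional independence tests [3], debiased machine learning [4], U-statistics [5] and time series [6, 7, 8].

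This paper addresses the underlying question. *Is anytime-valid inference possible, at Gaussian widths, whenever a fixed-time CLT holds?* For stationary strongly mixing data, the answer is yes.

### 1.1 Asymptotic time-uniform coverage

Following [1, Definition 2.7], sets $(\bar C_t(m))_{t\ge m}$ indexed by a start time $m$ have *asymptotic time-uniform $(1-\alpha)$-coverage* if
$$\liminf_{m\to\infty}\mathbb P\big(\forall t\ge m,\ \theta\in\bar C_t(m)\big)\ge1-\alpha .$$
The coverage is *sharp* if the probability converges to $1-\alpha$.

The benchmark is the mean of Gaussian data with known variance $\sigma^2$. Let $W$ be a Wiener process, and let the boundary $g$ satisfy
$$\mathbb P\big(\forall s\ge1,\ |W(s)|\le g(s)\big)=1-\alpha. \tag{1}$$
Then intervals of half-width $\sigma\sqrt m\,g(t/m)/t$ around the sample mean cover at all $t\ge m$ with probability at least $1-\alpha$. The standard example, due to Robbins and Siegmund [9, 10], is
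$$g_a(s):=\sqrt{s(a^2+\log s)},\qquad\text{where } 2\{1-\Phi(a)+a\Phi'(a)\}=\alpha .$$
Our aim is to attain these widths for an arbitrary estimator.

### 1.2 Contributions and outline

Section 2.2 treats asymptotically linear estimators from i.i.d. data. Section 2.3 gives the maximal inequality that handles dependence. Sections 2.4 and 2.5 contain the main results, a time-uniform CLT and its coverage guarantee. Section 2.6 gives the converses. Together they determine what a fixed-time CLT guarantees for stationary data:

| Assumption on the data | Half-width as $t\to\infty$ |
|---|---|
| Absolutely regular, including i.i.d. | $(\sqrt2+\varepsilon)\,\sigma\sqrt{\log\log t/t}$ for every $\varepsilon>0$ |
| Strongly mixing | $t^{-1/2}(\log t)^\gamma$ for every $\gamma>0$, but not $t^{-1/2}(\log t)^{o(1)}$ |
| Ergodic | No prescribed vanishing rate |

Section 3 gives two applications. Proofs are in Appendix A.

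## 2 Making central limit theorems time-uniform

### 2.1 Setup, and why the estimator must be modified

Let $(Z_i)_{i\in\mathbb Z}$ be strictly stationary with values in a standard Borel space. We observe $Z_1,Z_2,\dots$. Put $\mathcal F_x:=\sigma(Z_i:i\le x)$ and
$$\mathsf a(d):=\sup_{A,B}|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|,\qquad \beta(d):=\mathbb E\sup_B|\mathbb P(B\mid\mathcal F_0)-\mathbb P(B)|,$$
where $A\in\mathcal F_0$ and $B\in\sigma(Z_i:i\ge d)$. The data are *strongly mixing* if $\mathsf a(d)\to0$, and *absolutely regular* if $\beta(d)\to0$. The second property implies the first. It holds for every stationary aperiodic Harris recurrent Markov chain [11].

An estimator is a sequence of measurable real functions $T_n$ of $n$ observations. Our main results assume only the following about it.

**Condition C (Fixed-time CLT).** For some unknown $\theta\in\mathbb R$ and $\sigma>0$,
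$$\sqrt n\,\{T_n(Z_1,\dots,Z_n)-\theta\}\Rightarrow N(0,\sigma^2).$$

Equivalently, $\Delta(n):=\sup_{n'\ge n}\sup_x|\mathbb P(\sqrt{n'}(T_{n'}-\theta)\le\sigma x)-\Phi(x)|\to0$.

Throughout, $\hat\sigma>0$ is computed from $Z_1,\dots,Z_m$ and satisfies $\hat\sigma/\sigma\to1$ in probability. Under strong mixing and Condition C, subsampling [12] always provides such an estimator. Apply $T_n$ to each of the first $n:=\lfloor\sqrt m\rfloor$ consecutive stretches of length $n$. Multiply the interquartile range of the results by $\sqrt n/\{2\Phi^{-1}(3/4)\}$, and use $1$ if this is zero. The estimator is consistent because, at each point, the empirical distribution function of the standardized results has bias at most $\Delta(n)$ and variance at most $3/n+\mathsf a(n)$.

In general, an AsympCS cannot be centered at $T_t$ itself. For i.i.d. $N(\theta,1)$ data, let
$$T_n:=\bar Z_n+\mathbf 1\{Z_n=\max_{i\le n}Z_i\}.$$
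The indicator is nonzero with probability $1/n$, so $T_n$ is asymptotically linear and efficient. But it is nonzero infinitely often, so shrinking intervals around $T_t$ have time-uniform coverage zero for every $m$.

### 2.2 Warmup: asymptotically linear estimators from i.i.d. data

For $t\ge4$, let $j:=\lfloor\log_2t\rfloor$. For $1\le i\le\lfloor j/2\rfloor$, let $M_{t,i}$ be the median of $T_{2^{j-i}}$ over all ordered subsamples of size $2^{j-i}$ from $Z_1,\dots,Z_t$. Start from $M_{t,1}$ and project successively onto the intervals
$$\big[M_{t,i}\pm2^{-(j-i)/2}\big],\qquad i=2,\dots,\lfloor j/2\rfloor .$$
Call the result $\check\theta_t$. It involves no tuning parameter and no start time.

**Theorem 2.1 (Asymptotic linearity can be made time-uniform).** *Let the data be i.i.d. Suppose that $T_n=\theta+\bar\varphi_n+o_{\mathbb P}(n^{-1/2})$, where $\bar\varphi_n:=\frac1n\sum_{i\le n}\varphi(Z_i)$, $\mathbb E\varphi=0$ and $\mathbb E\varphi^2=\sigma^2\in(0,\infty)$. Then, as $m\to\infty$,*
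$$\sup_{t\ge m}\frac{\sqrt t\,|\check\theta_t-\theta-\bar\varphi_t|}{\sqrt{\log\log(e^et/m)}}\xrightarrow{\ \mathbb P\ }0. \tag{2}$$
*In particular, $\check\theta_t-T_t=o_{\mathbb P}(t^{-1/2})$, and $\check\theta_t=\theta+\bar\varphi_t+o(\sqrt{\log\log t/t})$ almost surely.*

Thus the almost-sure expansion assumed in [1, §3.5] can always be arranged. By Strassen's theorem [13], $t(\check\theta_t-\theta)=\sigma W(t)+o(\sqrt{t\log\log t})$ almost surely on an enriched probability space.

**Corollary 2.2.** *Under the same conditions, the intervals $\big[\check\theta_t\pm\hat\sigma\sqrt{(a^2+\log(t/m))/t}\,\big]$ have sharp asymptotic time-uniform $(1-\alpha)$-coverage.*

The proof uses exponential bounds that come from independence. Mixing without a rate gives no such bounds, so the general case needs a different tool.

### 2.3 A maximal inequality for recursive majorities

Given integers $1=h_0\le h_1\le\cdots$, divide the positive integers into consecutive *epochs* $j=0,1,\dots$. Epoch $j$ consists of $h_j$ consecutive *groups*, each of length $2^jm$. Epoch $0$ is thus $\{1,\dots,m\}$. For now, fix $\gamma\in(0,1]$ and take
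$$h_j:=5^{r_j},\qquad r_j:=\lfloor\gamma\log_5(j+1)\rfloor. \tag{3}$$

The *recursive median* of $5^r$ numbers is obtained by splitting them into consecutive quintuples, replacing each quintuple by its median, and repeating $r$ times [14]. For zeros and ones we call it the *recursive majority*.

**Theorem 2.3 (Maximal inequality).** *For each $j$, let $A_j$ be an event depending on $2^jm$ consecutive observations. Evaluate its indicator on each group of epoch $j$, and let $\chi_j$ be the recursive majority of the results. Then for every stationary sequence, every $m\ge1$ and every $J\ge0$,*
$$\mathbb P(\exists j\ge J:\chi_j=1)\le C_\gamma\Big\{\sup_{j\ge J}\mathbb P(A_j)+\mathsf a(\lceil2^{J-1}m\rceil)\Big\},$$
*where $C_\gamma$ depends only on $\gamma$.*

The bound covers infinitely many epochs but contains a single mixing coefficient. The proof uses stationarity to align all scales around one common gap, and then applies the mixing condition to all of them at once.

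### 2.4 A time-uniform CLT for arbitrary estimators

We use one design for strongly mixing data (S) and another for absolutely regular data (R). Each comes with a weight $w$ on $[1,\infty)$:

- **Design S:** $h_j$ as in (3), and $w(s):=\sqrt s\,(\log es)^\gamma$.
- **Design R:** $h_j:=\lceil\log(j+2)\rceil$, and $w(s):=\sqrt{s\log\log(e^es)}$.

Fix an integer $k\ge2$. In this construction, start times $m$ are always multiples of $k^2$.

**Definition 2.4 (The anchored block estimator).**

1. Split each group into $k$ equal *blocks*, and discard the first fraction $1/k$ of each block. A block $b$ in epoch $j$ retains $n_j:=(1-1/k)2^jm/k$ observations. Let $T^{(b)}$ be $T_{n_j}$ evaluated on them.
2. Define the *anchor* $M_j$ of epoch $j$. In Design R it is the median of the $kh_j$ block estimates. In Design S it is the recursive median of the $h_j$ within-group medians.
3. For $b$ in epoch $j$, let $\widetilde T^{(b)}$ be the projection of $T^{(b)}$ onto $\big[M_{(j-1)\vee0}\pm3k\hat\sigma/\sqrt{n_j}\,\big]$.
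4. For $t\ge m$, let $\hat\theta_t$ be the average of the $\widetilde T^{(b)}$ over all blocks completed by time $t$, weighted by block length.

The estimator $\hat\theta_t$ depends only on $Z_1,\dots,Z_t$. Apart from the computation of $\hat\sigma$, each observation enters at most one evaluation of $T$.

**Theorem 2.5 (Time-uniform CLT).** *Assume Condition C. Suppose either that the data are strongly mixing and Design S is used, or that they are absolutely regular and Design R is used. On an enriched probability space there are Wiener processes $W=W_{k,m}$ such that, for every $\varepsilon>0$,*
$$\lim_{k\to\infty}\limsup_{m\to\infty}\ \mathbb P\left(\exists t\ge m:\ \left|\frac{t(\hat\theta_t-\theta)}{\hat\sigma\sqrt m}-W(t/m)\right|>\varepsilon\,w(t/m)\right)=0 .$$

### 2.5 Asymptotic coverage at Gaussian widths

The iterated limit might suggest letting $k$ grow at a rate that depends on the unknown $\Delta$ and mixing coefficients. In fact a fixed $k$ suffices. Blocking and clipping cost $O(1/k)$ in coverage, whereas observing a Wiener process only at block ends gains order $1/\sqrt k$.

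Call $g:[1,\infty)\to(0,\infty)$ *admissible* if it is continuous and nondecreasing, and if $\liminf_{s\to\infty}g(s)/w(s)$ exceeds $0$ in Design S or $\sqrt2$ in Design R. The boundary $g_a$ is admissible in Design R, and in Design S when $\gamma\le1/2$. Define
$$\bar C_t(m;c):=\Big[\hat\theta_t\pm c\,\hat\sigma\,\frac{\sqrt m\,g(t/m)}t\Big],\qquad p_m(c):=\mathbb P\big(\forall t\ge m,\ \theta\in\bar C_t(m;c)\big).$$

**Theorem 2.6 (AsympCSs for every asymptotically normal estimator).** *Take the setting of Theorem 2.5, with $g$ admissible and $\alpha$ given by (1). The following hold, with constants that depend on neither the estimator nor the distribution.*

*(i) There are $k_0$ and a sequence $\varepsilon_k\to0$ such that, for every fixed $k\ge k_0$,*
$$1-\alpha<\liminf_{m\to\infty}p_m(1)\le\limsup_{m\to\infty}p_m(1)\le1-\alpha+\varepsilon_k .$$

*(ii) In Design S, for every $k\ge2$ there is $c_k>0$ with $\lim_mp_m(c_k)=1-\alpha$. Moreover, $c_k<1$ for $k\ge k_0$.*

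The constant $c_k$ is a quantile of an explicit function of i.i.d. standard Gaussians, given in (10). Since $k$ is fixed, one procedure serves all estimators and distributions that meet the assumptions.

**Remark (Distribution-uniformity).** The proofs of Theorems 2.5 and 2.6 use the distribution only through $\Delta$ and the mixing coefficients, as does the consistency of the subsampling $\hat\sigma$. They therefore apply when the distribution varies with $m$ within a class on which these quantities vanish uniformly. With this $\hat\sigma$, the conclusions hold uniformly over such a class, in the sense of [3].

### 2.6 What a fixed-time CLT cannot give

The constant $\sqrt2$ in Design R cannot be lowered, since a Wiener process almost surely crosses any boundary with a smaller constant. The dependence assumptions also cannot be dropped.

**Theorem 2.7 (Impossibility).** *Let $\mathfrak B_t>0$ with $\mathfrak B_t\to0$.*

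*(i) There are stationary ergodic laws $(\mathbb P_\theta)_{\theta\in[0,1)}$ and an estimator satisfying Condition C uniformly in $\theta$, with $\sigma=1$, such that every sequence of estimators $\vartheta_t=\vartheta_t(Z_1,\dots,Z_t)$ has*
$$\limsup_{t\to\infty}|\vartheta_t-\theta|/\mathfrak B_t=\infty\qquad\mathbb P_\theta\text{-almost surely, for Lebesgue-almost every }\theta .$$

*(ii) If $\sqrt t\,\mathfrak B_t=O((\log t)^\varepsilon)$ for every $\varepsilon>0$, the laws can be taken strongly mixing, uniformly in $\theta$.*

In these models, intervals of length $O(\mathfrak B_t)$ have time-uniform coverage zero for every $m$ and almost every $\theta$. So under strong mixing, Robbins' $\sqrt{\log t/t}$ width is always attainable, while the iterated logarithm width need not be.

### 2.7 Relationship to earlier work

**Asymptotic confidence sequences.** The closest results for dependent data are those of Gnettner and Kirch [6] and Ge and Liu [7] for means, and of Kutta and Shao [8] for nonlinear parameters. Ge and Liu assume more than two moments and polynomially decaying functional dependence. Kutta and Shao require a linearization whose error is controlled over the infinite horizon. Theorem 2.6 needs only stationarity, strong mixing and a normal limit, the setting in which Politis and Romano [12] justify fixed-time subsampling. The earlier results have the advantage of keeping the original estimator, and some of them [1, 2, 7] allow nonstationary or nonmixing data.

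**Time-uniform rates.** Kirichenko and Grünwald [15] and Duchi and Haque [16] study the cost of time-uniformity at the level of rates, starting from finite-sample risk or deviation bounds. They do not give Wiener limits or sharp coverage.

**Borrowed ideas.** Theorem 2.1 combines medians over subsets [17] with a reconciliation of confidence levels in the spirit of [18]. Combining statistics from disjoint stages is familiar from group-sequential trials [19], and the square-root gain from discrete monitoring is classical [20]. The proofs also use:

- conditional quantile coupling [21];
- the choice of good cut points in an absolutely regular process [22];
- a Hilbert-space covariance inequality [23];
- a change-of-aperture argument adapted from harmonic analysis [24].

## 3 Illustration: causal effects and general confidence sets

### 3.1 The average treatment effect under fixed-time conditions

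Let $Z_i=(X_i,A_i,Y_i)$ be i.i.d., with $A_i\in\{0,1\}$. Put $\pi(x):=\mathbb P(A=1\mid X=x)$ and $\mu^a(x):=\mathbb E(Y\mid X=x,A=a)$. Under the usual identification assumptions, the average treatment effect is $\psi=\mathbb Ef(Z)$, where
$$f(Z):=\mu^1(X)-\mu^0(X)+\Big(\frac A{\pi(X)}-\frac{1-A}{1-\pi(X)}\Big)\{Y-\mu^A(X)\}.$$
Let $T_n$ be the two-fold cross-fit average of estimates $\hat f_n$ of $f$. Write $\|\cdot\|$ for the $L_2(\mathbb P)$ norm.

**Corollary 3.1.** *Suppose that $0<\operatorname{var}f<\infty$, that $\pi,\hat\pi_n\in[\delta,1-\delta]$ for some $\delta>0$, and that*
$$\|\hat f_n-f\|=o_{\mathbb P}(1),\qquad\|\hat\pi_n-\pi\|\sum_{a=0}^1\|\hat\mu_n^a-\mu^a\|=o_{\mathbb P}(n^{-1/2}).$$
*Then the intervals of Corollary 2.2 have sharp asymptotic time-uniform coverage for $\psi$, with $\sigma^2=\operatorname{var}f$, the semiparametric efficiency bound.*

These are the standard conditions under which $T_n$ is asymptotically linear with influence function $f-\psi$ [25], so Corollary 2.2 applies. By comparison, [1, Theorem 3.2] permits an extra $\sqrt{\log n}$ in the product rate, but needs almost-sure rates and more than two moments. Here an in-probability guarantee for the nuisance learners is enough.

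### 3.2 Beyond normal limits

Let $\dot C_n$ be fixed-time confidence sets in any parameter space, with $\limsup_n\mathbb P(\theta\notin\dot C_n)\le\alpha/C_\gamma$. At time $t$, compute such a set on each group of the last completed epoch under (3). Let $\bar C_t(m)$ consist of the points whose membership indicators have recursive majority one.

**Corollary 3.2.** *For stationary strongly mixing data, $\bar C_t(m)$ has asymptotic time-uniform $(1-\alpha)$-coverage.*

This is Theorem 2.3 with $A_j=\{\theta\notin\dot C_{2^jm}\}$. Any two points of $\bar C_t(m)$ lie in a common fixed-time set, because two majorities intersect. Each of these sets uses at least $t/\{20(1+\log_2(t/m))^\gamma\}$ observations.

## 4 Conclusion

For stationary strongly mixing data, every $\sqrt n$-asymptotically normal estimator yields a sharp AsympCS of Gaussian width. Absolute regularity additionally gives iterated logarithm widths, and Theorem 2.7 shows that both dependence assumptions matter. These results are asymptotic. We have not optimized $k_0$ or studied finite-sample performance, which will depend on how close to normal the estimator is on a single block.

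## A Proofs of the main results

### A.1 Proofs of Theorem 2.1 and Corollary 2.2

Fix $\varepsilon\in(0,1]$ and define $\delta>0$ by $\Phi(\varepsilon/(2\sigma))=1/2+3\delta$. Put $y_t:=\theta+\bar\varphi_t$. By *level $(j,i)$* we mean the times $t\in[2^j,2^{j+1})$ together with the subsample size $n=2^{j-i}$.

**Step 1: The linear part.** Let $\bar\varphi^*$ be the average of $\varphi$ over a uniformly drawn subsample of size $n$. Let $v_t^2$ be the empirical variance of $\varphi(Z_1),\dots,\varphi(Z_t)$. The finite-population CLT [26] states that, given the data,
$$\frac{\sqrt n(\bar\varphi^*-\bar\varphi_t)}{v_t\sqrt{1-n/t}}\Rightarrow N(0,1),$$
provided that, for every $\eta>0$,
$$\frac1{tv_t^2}\sum_{u\le t}(\varphi(Z_u)-\bar\varphi_t)^2\,\mathbf 1\big\{|\varphi(Z_u)-\bar\varphi_t|>\eta v_t\sqrt{n(1-n/t)}\big\}\to0 .$$
By the strong law, on a single event of probability one this holds along all sequences with $n\to\infty$ and $n\le t/2$. So almost surely, for all large $t$ and all $i$, each of the inequalities $\pm\sqrt n(\bar\varphi^*-\bar\varphi_t)\le\varepsilon/2$ holds for a fraction of subsamples exceeding $1/2+2\delta$.

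**Step 2: The remainder.** Let $\Gamma_{t,n}$ be the fraction of subsamples on which $\sqrt n|T_n-\theta-\bar\varphi^*|>\varepsilon/2$. It is a U-statistic with mean $q_n\to0$, and hence a reverse martingale in $t$. Also, $\Gamma_{2^j,n}$ is an average, over permutations, of means of $K=2^i$ independent Bernoulli($q_n$) variables. The inequalities of Doob and Jensen give
$$\mathbb P\Big(\sup_{t\ge2^j}\Gamma_{t,n}>\delta\Big)\le\inf_{\lambda\ge0}\{e^{-\lambda\delta}(1+q_ne^\lambda)\}^K\le(2q_n^\delta)^K .$$
Call the level *good* if this supremum is at most $\delta$. At a good level, and once Step 1 applies, each of $\pm\sqrt n(T_n-y_t)\le\varepsilon$ holds for a fraction of subsamples exceeding $1/2+\delta$. Hence $|M_{t,i}-y_t|\le\varepsilon/\sqrt n$.

**Step 3: Combining levels.** Write $j=\lfloor\log_2m\rfloor+l$ with $l\ge0$. Let $i_l$ be the least $i\ge1$ with $2^i\ge\varepsilon^2\log(l+2)$. For large $m$ we have $i_l\le\lfloor j/2\rfloor$ for all $l$.

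Put $\eta_m:=2\sup_{n\ge\sqrt{m/2}}q_n^\delta$, so that $\eta_m\to0$. For large $m$, the probability that some level $(j,i)$ with $i\ge i_l$ is not good is at most
$$2\sum_{l\ge0}\eta_m^{\,2\vee\varepsilon^2\log(l+2)},$$
which tends to zero by dominated convergence.

Suppose that all these levels are good and that Step 1 applies to all $t\ge m$. If $i_l=1$, the starting value is within $2\varepsilon/\sqrt t$ of $y_t$. Otherwise, the value after projection $i_l$ is within
$$2\cdot2^{-(j-i_l)/2}\le4\varepsilon\sqrt{\log(l+2)/t}$$
of $y_t$. All later intervals contain $y_t$, so later projections do not increase the error.

Since $\log(l+2)\le C\log\log(e^et/m)$ and $\varepsilon$ is arbitrary, (2) follows. Taking $t=m$ gives the equivalence with $T_t$. Enlarging the denominator to $\sqrt{\log\log(e^et)}$ makes the supremum monotone in $m$, which gives the almost-sure claim. ∎

*Proof of Corollary 2.2.* For i.i.d. summands with finite variance and any $x>0$, [10, Theorem 2] gives
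$$\mathbb P\big(\exists t\ge m:\ t|\bar\varphi_t|\ge x\sigma\sqrt m\,g_a(t/m)\big)\to\mathbb P\big(\exists s\ge1:|W(s)|\ge xg_a(s)\big).$$
The limit is continuous at $x=1$ by Step 1 of Section A.4. Combine this with (2), the bound $\sqrt{s\log\log(e^es)}\le Cg_a(s)$, and the consistency of $\hat\sigma$. ∎

### A.2 Proof of Theorem 2.3

For a function $X$ of the process, let $U^xX$ be the same function of $(Z_{i+x})_{i\in\mathbb Z}$. For $X\ge0$, put $\|X\|_0:=\mathbb E(X\wedge1)$. This functional is monotone and subadditive, and $\|cX\|_0\le c\|X\|_0$ for $c\ge1$.

**Lemma A.1 (Change of window).** *Let $X_i\ge0$ be finitely many bounded functions of the process, and let $K,L_i\ge1$ be integers. Let $\mu_i$ be a measure of mass at most one on the integers in $[-KL_i,KL_i]$. Then*
$$\Big\|\sum_i\sum_y\mu_i(y)U^yX_i\Big\|_0\le20K\,\Big\|\sum_i\frac1{L_i}\sum_{0\le x<L_i}U^xX_i\Big\|_0 .$$

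*Proof.* Call the left and right sums $N'$ and $N$. Put $G:=\mathbf 1\{N\le1\}$ and
$$E:=\Big\{\sup_{n\ge0}\frac1{2n+1}\sum_{|z|\le n}U^z(1-G)\le\frac1{10K}\Big\}.$$
The maximal ergodic inequality, applied in both directions, gives $\mathbb P(E^c)\le20K\,\mathbb P(N>1)$.

On $E$, at most $L_i/2$ of the integers $|z|\le2KL_i$ have $U^zG=0$. So for $|y|\le KL_i$,
$$\mathbf 1_E\le\frac2{L_i}\sum_{0\le x<L_i}U^{y-x}G .$$
By stationarity, $\mathbb E[U^{y-x}G\cdot U^yX_i]=\mathbb E[G\cdot U^xX_i]$. Summing gives $\mathbb E[\mathbf 1_EN']\le2\mathbb E[GN]$. Therefore
$$\|N'\|_0\le2\mathbb E[GN]+20K\,\mathbb P(N>1)\le20K\|N\|_0. \qquad∎$$

We now prove the theorem. Write $\mathsf a:=\mathsf a(\lceil2^{J-1}m\rceil)$ and $q:=\sup_{j\ge J}\mathbb P(A_j)+12\mathsf a$. We may assume that $q$ is below any positive constant depending only on $\gamma$, since otherwise the claim is trivial.

**Step 1: The recursion.** Let $L_{j,r}:=5^r2^jm$. Let $f_{j,0}$ be the indicator of $A_j$ on $Z_1,\dots,Z_{2^jm}$, and let $f_{j,r+1}$ be the majority of $U^{iL_{j,r}}f_{j,r}$ over $0\le i\le4$. Then $f_{j,r}$ depends on $Z_1,\dots,Z_{L_{j,r}}$. We abbreviate $f=f_{j,r}$ and $L=L_{j,r}$.

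Any three of five positions include two nonadjacent ones, so
$$f_{j,r+1}\le\sum_{0\le i,\ i+2\le i'\le4}U^{iL}f\cdot U^{i'L}f. \tag{4}$$
The sum has six terms. Hence $\mathbb Ef_{j,r+1}\le6\{(\mathbb Ef)^2+\mathsf a\}$. For $q\le1/12$, induction gives $\mathbb Ef_{j,r}\le q$ for all $j\ge J$ and all $r$.

Put $\lambda:=5^{2/\gamma}$ and $\omega=\omega_{j,r}:=\lambda^{r-r_j}$. Then $\sum_j\omega_{j,0}\le\lambda\sum_j(j+1)^{-2}\le2\lambda$. Order the pairs $\{(j,r):j\ge J,\ 0\le r\le r_j\}$ lexicographically. For a finite initial segment $I$, define
$$N_I:=\sum_{(j,r)\in I}\frac\omega L\sum_{|x|\le5L}U^xf,\qquad z_I:=\|N_I\|_0 .$$

**Step 2: Using the mixing condition at all scales at once.** Let $L':=\lceil L/2\rceil$. For $u\in\{0,1,2\}$, put
$$H^u_{j,r}:=U^{-2L}f\cdot U^{uL}f,\qquad Q^u:=\sum_{(j,r)\in I}\frac\omega{L'}\sum_{0\le x<L'}U^xH^u_{j,r}.$$
Then $Q^u=\langle X,Y\rangle$ for the Euclidean vectors with coordinates
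$$X_{j,r,x}:=\sqrt{\omega/L'}\ U^{x-2L}f,\qquad Y_{j,r,x}:=\sqrt{\omega/L'}\ U^{x+uL}f .$$
The whole vector $X$ depends on observations with index at most $-\lceil2^{J-1}m\rceil$. The whole vector $Y$ depends on observations with index at least $1$. Moreover $|X|^2,|Y|^2\le2N_I$.

Because $f$ is an indicator, $\langle X,Y\rangle\le|X|^2\wedge|Y|^2$. Put $X':=X\mathbf 1\{|X|\le1\}$, and define $Y'$ likewise. It follows that
$$\langle X,Y\rangle\wedge1\le\langle X',Y'\rangle+(|X|^2\wedge1)(|Y|^2\wedge1).$$
The last product has expectation at most $4z_I^2+\mathsf a$.

For the first term, note that $X'$ and $Y'$ take finitely many values. Consider the matrix
$$\mathbb P(X'=v,Y'=v')-\mathbb P(X'=v)\mathbb P(Y'=v').$$
Its bilinear form is at most $4\mathsf a$ on scalars in $[-1,1]$. By Grothendieck's inequality, whose real constant is less than $2$, the form is at most $8\mathsf a$ on vectors in the unit ball. Thus
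$$\mathbb E\langle X',Y'\rangle\le\langle\mathbb EX',\mathbb EY'\rangle+8\mathsf a .$$
Since $\mathbb EY'_{j,r,x}\le q\sqrt{\omega/L'}$, we have $\langle\mathbb EX',\mathbb EY'\rangle\le q\,\mathbb E|X'|^2\le q$. Altogether,
$$\|Q^u\|_0\le2q+4z_I^2. \tag{5}$$

**Step 3: Closing the recursion.** The terms of $N_I$ with $r=0$ have total expectation at most $22\lambda q$. Every other index has the form $(j,r+1)$ with $(j,r)\in I$. By (4), its term is at most
$$\lambda\omega_{j,r}\sum_{(i,i')}\frac1{5L}\sum_{|x|\le25L}U^{x+(i+2)L}H_{j,r}^{\,i'-i-2}.$$
For each of the six pairs $(i,i')$, the inner sum integrates shifts against a measure of mass at most $11$, supported in $[-58L',58L']$. Lemma A.1 and (5) therefore give
$$z_I\le C_1(q+z_I^2), \tag{6}$$
where $C_1\ge1$ depends only on $\gamma$.

Assume $q\le1/(26C_1^2)$. We claim that $z_I\le2C_1q$ for every $I$. This holds for $I=\emptyset$. Adding one index raises $z_I$ by at most $11q$, so the new value is at most $13C_1q\le1/(2C_1)$. Then (6) yields $z_I\le C_1q+z_I/2$, which proves the claim.

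**Step 4: Returning to the epochs.** We have $\chi_j=U^{x_j}f_{j,r_j}$, where $x_j=\sum_{i<j}2^ih_im\le L_{j,r_j}$. Also $\omega_{j,r_j}=1$. Take $I$ to end at $(J',r_{J'})$. Lemma A.1 with $K=1$ gives
$$\mathbb P(\exists j\in[J,J']:\chi_j=1)=\Big\|\sum_{j=J}^{J'}\chi_j\Big\|_0\le20z_I\le40C_1q .$$
Let $J'\to\infty$. ∎

### A.3 Proof of Theorem 2.5

Here $c$ and $C$ denote positive constants depending at most on $\gamma$. Let block $b$ occupy $(ms_{b-1},ms_b]$. The numbers $s_b$ do not depend on $m$, and $s_k=1$. In epoch $j$ we have $s_b-s_{b-1}=2^j/k$, and we put
$$\xi_b:=\frac{\sqrt{n_j}(T^{(b)}-\theta)}\sigma,\qquad\tilde\xi_b:=\frac{\sqrt{n_j}(\widetilde T^{(b)}-\theta)}\sigma,\qquad S_B:=\sum_{b\le B}\sqrt{s_b-s_{b-1}}\ \tilde\xi_b .$$
For $B\ge k$ and $s_B\le t/m<s_{B+1}$,
$$Y_t:=\frac{t(\hat\theta_t-\theta)}{\hat\sigma\sqrt m}=\rho_tS_B,\qquad\rho_t:=\frac\sigma{\hat\sigma}\cdot\frac{t/m}{s_B\sqrt{1-1/k}} .$$
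Note that $s_{B+1}/s_B\le1+2/k$. If $B\ge k$ lies in epoch $j$, then $s_B\ge1\vee(2^jh_j/10)$. Consequently
$$w(s_B)\ge c\,2^{j/2}h_jv_j, \tag{7}$$
where $v_j:=(j+1)^{\gamma/2}$ in Design S and $v_j:=1$ in Design R.

**Lemma A.2 (Coupling at block ends).** *For all $k$ above a threshold depending at most on $\gamma$, there are Wiener processes $W$ and events $\Omega_m$ with $\liminf_m\mathbb P(\Omega_m)\ge1-2/k$, on which*
$$\sup_{t\ge m}|\rho_t-1|\le\frac3k,\qquad\sup_{B\ge k}\frac{|S_B-W(s_B)|}{w(s_B)}\le\frac Ck .$$

*Proof.* All limits are as $m\to\infty$ with $k$ fixed and large.

**Step 1: Constructing $W$.** Let $u_j:=2^jm/k^2$ be the discarded length in each block of epoch $j$, and put $d:=\lceil u_0/2\rceil$. The *candidates* of a block $b$ in epoch $j$ are the integers in $[ms_{b-1},ms_{b-1}+u_j/2]$. There are at least $u_j/2$ of them, and each precedes the retained data by at least $d$.

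Let $\nu_b$ be an $(\mathcal F_x)$-stopping time with values among the candidates, to be chosen in Step 2. Let $F_b$ be the conditional distribution function of $\xi_b$ given $\mathcal F_{\nu_b}$. With i.i.d. uniform variables $V_b$ independent of the data, define
$$N_b:=\Phi^{-1}\big((1-V_b)F_b(\xi_b-)+V_bF_b(\xi_b)\big).$$
Then $N_b$ is standard Gaussian and independent of $\mathcal F_{\nu_b}\vee\sigma(V_1,\dots,V_{b-1})$. The variables $N_1,\dots,N_{b-1}$ are measurable for this $\sigma$-field, so the $N_b$ are i.i.d. Interpolating with independent Brownian bridges gives a Wiener process with $W(s_b)-W(s_{b-1})=\sqrt{s_b-s_{b-1}}\,N_b$.

Choose $\delta=\delta(k)>0$ so that $|y|\le k-1$ and $|\Phi(x)-\Phi(y)|\le\delta$ imply $|x-y|\le k^{-2}$. Call $b$ *spoiled* if $\sup_x|F_b(x)-\Phi(x)|>\delta$. Call it *ordinary* if it is not spoiled and $|N_b|\le k-1$. An ordinary block has $|\xi_b-N_b|\le k^{-2}$ and $|\xi_b|\le k$.

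**Step 2: Few blocks are spoiled.** In Design S, take $\nu_b=ms_{b-1}$. For each $x$,
$$\mathbb E|F_b(x)-\Phi(x)|\le2\mathsf a(d)+\Delta(n_0)\to0 .$$
By monotonicity, $\sup_x|F_b(x)-\Phi(x)|\to0$ in probability for each fixed $b$. So with probability tending to one, no block is spoiled in the finitely many epochs $j<k^{5/\gamma}$.

In Design R, let $D(x)$ be the total variation distance between the law of $(Z_{x+i})_{i\ge d}$ and its conditional law given $\mathcal F_x$. This process is stationary and adapted, with mean $\beta(d)$. By the maximal ergodic inequality,
$$D^*:=\sup_{n\ge1}\frac1n\sum_{0\le x<n}D(x)\xrightarrow{\ \mathbb P\ }0 .$$
Let $\nu_b$ be the first candidate with $D(x)\le\delta/2$, or the last candidate if there is none. Once $\Delta(n_0)\le\delta/2$, a spoiled block has $D>\delta/2$ at all of its candidates. Epoch $j$ ends before time $2k^2h_ju_j$, so it contains at most $8k^2D^*h_j/\delta$ spoiled blocks. With probability tending to one, this is at most $h_j/k^2$ for all $j$ simultaneously.

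**Step 3: Few Gaussians are large.** Let $G_j$ be the sum of $|N_b|\mathbf 1\{|N_b|>k-1\}$ over epoch $j$. For large $k$,
$$\mathbb E\exp\big(\tfrac k4|N_b|\mathbf 1\{|N_b|>k-1\}\big)\le1+2e^{k^2/32}\{1-\Phi(3k/4-1)\}\le1+\tfrac1k .$$
Hence $\mathbb P(G_j>h_j/\sqrt k)\le\exp\{-(\sqrt k/4-1)h_j\}$. Since $h_j\ge1\vee c\log(j+2)$, these bounds sum to at most $1/k$ for large $k$. From now on, assume $G_j\le h_j/\sqrt k$ for all $j$.

**Step 4: All anchors are accurate.** Put $R:=\sup_j\sqrt{n_j}|M_j-\theta|/\sigma$. In Design R, Steps 2 and 3 show that more than half of the blocks in every epoch are ordinary. So $R\le k$.

In Design S, let $A_j$ be the event that a group contains a block with $|\xi_b|>y$. If a median of five numbers lies outside an interval, so do at least three of the numbers. Therefore $R>y$ implies that some $\chi_j=1$, and Theorem 2.3 gives
$$\limsup_m\mathbb P(R>y)\le Cke^{-y^2/2}. \tag{8}$$
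This holds for all $k\ge2$ and $y>0$. For $y=k$ large, the bound is at most $1/k$.

**Step 5: Adding the errors.** Let $\Omega_m$ be the intersection of the events in Steps 2 and 3 with $\{R\le k\}$ and $\{|\sigma/\hat\sigma-1|\le k^{-2}\}$. It has the required probability, and on it $|\rho_t-1|\le3/k$.

On $\Omega_m$, measured on the scale of $\xi_b$, each clipping interval has its center within $\sqrt2k$ of zero and its radius in $[2.5k,3.5k]$. It therefore contains $[-k,k]$ and lies in $[-5k,5k]$. So $|\tilde\xi_b-N_b|$ is at most

- $k^{-2}$ for ordinary blocks;
- $11|N_b|$ when $|N_b|>k-1$;
- $6k$ for the remaining blocks, all of which are spoiled.

Let $E_j$ be the sum of $|\tilde\xi_b-N_b|$ over epoch $j$. In every epoch covered by Step 2,
$$E_j\le h_j/k+11G_j+6h_j/k\le18h_j/\sqrt k .$$
The other epochs occur only in Design S, and have $v_j\ge k^{5/2}$. For them, $E_j\le6k^2h_j+11G_j\le18h_jv_j/\sqrt k$. Thus for $B\ge k$ in epoch $j$, (7) gives
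$$|S_B-W(s_B)|\le\sum_{i\le j}\sqrt{2^i/k}\,E_i\le\frac Ck\,2^{j/2}h_jv_j\le\frac Ck\,w(s_B). \qquad∎$$

*Proof of Theorem 2.5.* On $\Omega_m$, with $s=t/m\in[s_B,s_{B+1})$,
$$|Y_t-W(s)|\le\tfrac Ckw(s)+\tfrac3k|W(s_B)|+|W(s)-W(s_B)| .$$
By the law of the iterated logarithm, $\sup_{s\ge1}|W(s)|/w(s)<\infty$ almost surely. This handles the middle term.

For the last term, put $q:=1+2/k$. Both $s_B$ and $s$ lie in some interval $[q^i,q^{i+2}]$ with $i\ge0$. In both designs, $w(s)^2\ge cs\log\log(e^es)$. By the reflection principle, the probability that $W$ oscillates by more than $\varepsilon w(q^i)$ on $[q^i,q^{i+2}]$ for some $i$ is at most
$$2\sum_{i\ge0}(e+i\log q)^{-c\varepsilon^2k}.$$
This tends to zero as $k\to\infty$. None of these bounds depends on the estimator or the distribution. ∎

### A.4 Proof of Theorem 2.6

Constants may now also depend on $g$. Note that $w\le Cg$. Put
$$F(x):=\mathbb P(\forall s\ge1,\ |W(s)|\le xg(s)),\qquad F^{(k)}(x):=\mathbb P(\forall B\ge k,\ |W(s_B)|\le xg(s_B)).$$

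**Step 1: $F$ is Lipschitz near $1$.** Choose $0<x_1<x_0<1$ with $x_1g$ admissible. By the law of the iterated logarithm, for large $v$ the event
$$\{\forall s\ge0,\ |W(v+s)-W(v)|\le x_1g(v+s)\}$$
has positive probability. So does the independent event $\{\max_{s\le v}|W(s)|\le(x_0-x_1)g(1)\}$. Hence
$$p_*:=\mathbb P(\forall s\ge0,\ |W(s)|\le x_0g(s\vee1))>0 .$$
In particular, $F>0$ on $[x_0,\infty)$. By Prékopa's theorem, $F$ is log-concave, being a limit of log-concave functions defined by finitely many times. So it is locally Lipschitz on $(x_0,\infty)$.

**Step 2: The gain from discrete monitoring.** We show that, for large $k$,
$$F^{(k)}(x)\ge F(x)+c/\sqrt k\qquad\text{for all }x\in(x_0,1]. \tag{9}$$
Let $\tau:=\inf\{s\ge1:|W(s)|\ge xg(s)\}$. The event $\{1<\tau\le2\}$ has probability at least $\mathbb P(|W(1)|<x_0g(1),\,|W(2)|>g(2))>0$. On this event, suppose by symmetry that $W(\tau)=y:=xg(\tau)$.

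Let $s'<s''$ be the first two block ends at or after $\tau$. For $k\ge4$ they lie in $[1,3]$, where the spacing is $2/k$. Require, in turn:

1. $W(s')-y\in[-k^{-1/2},0]$ and $W(s'')-W(s')\in[-2k^{-1/2},-k^{-1/2}]$. The conditional probability is bounded below by an absolute constant. For large $k$, we then have $0<W(s'')\le y-k^{-1/2}$.
2. After $s''$, the path hits $0$ before $y$. The conditional probability is at least $k^{-1/2}/g(2)$.
3. After hitting $0$, the path stays within $\pm xg$ forever. Since $g$ is nondecreasing, the conditional probability is at least $p_*$.

By the strong Markov property, the resulting event has probability at least $c/\sqrt k$. On it, the path respects the boundary at every block end, yet $\sup_{s\ge1}|W(s)|/g(s)\ge x$. Since $F$ is continuous at $x$, this proves (9).

**Step 3: Part (i).** Choose $x_k:=1-C_2/k$ with $C_2$ a large constant. Suppose that $\Omega_m$ holds and $|W(s_B)|\le x_kg(s_B)$ for all $B\ge k$. Then Lemma A.2 gives
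$$|Y_t|\le(1+3/k)(x_k+C/k)\,g(s_B)\le g(t/m)\qquad\text{for all }t\ge m .$$
By Steps 1 and 2,
$$\liminf_mp_m(1)\ge F^{(k)}(x_k)-\frac2k\ge F(1)+\frac c{\sqrt k}-\frac Ck .$$
This exceeds $F(1)=1-\alpha$ for large $k$.

For the upper bound, continuity of paths gives
$$\limsup_m\mathbb P\big(\forall t\ge m,\ |W(t/m)|\le(1+\varepsilon)g(t/m)\big)\le F(1+\varepsilon).$$
Combine this with Theorem 2.5, whose error bounds are distribution-free, and with the continuity of $F$ at $1$.

**Step 4: Part (ii).** Fix any $k\ge2$ and use Design S. Put $\Lambda_m:=\sup_{t\ge m}|Y_t|/g(t/m)$, so that $p_m(c)=\mathbb P(\Lambda_m\le c)$.

For $B\ge k$, the sum $S_B$ is a continuous function of $(\xi_1,\dots,\xi_B,\hat\sigma/\sigma)$, and this function does not depend on $m$. Let $S_B^\circ$ be its value at $(N_1,\dots,N_B,1)$. Define
$$\Lambda:=\sup_{B\ge k}\ \frac{|S_B^\circ|}{\sqrt{1-1/k}}\ \max_{s_B\le s\le s_{B+1}}\frac s{s_B\,g(s)}. \tag{10}$$
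The argument in Steps 1 and 2 of Lemma A.2 gives $\xi_b-N_b\to0$ in probability for each $b$, whatever the value of $k$. So the part of $\Lambda_m$ coming from finitely many blocks converges in law to the corresponding part of $\Lambda$.

For the remaining blocks, $|\tilde\xi_b|\le\sqrt2R+3k\hat\sigma/\sigma$. By (7), for $B$ in epoch $j$,
$$\frac{|S_B|}{g(s_B)}\le\frac{C\sqrt k\,(R+k\hat\sigma/\sigma)}{v_j}. \tag{11}$$
The numerator is bounded in probability by (8), and $v_j\to\infty$. The same holds for $S_B^\circ$, which is the special case of i.i.d. Gaussian data, the sample mean and $\hat\sigma=\sigma$. Hence $\Lambda_m\Rightarrow\Lambda$, and the supremum in (10) is almost surely attained.

Adding a constant to all block estimates adds the same constant to $\hat\theta_t$. So $S_B^\circ$ is a nonconstant affine function along every line in one fixed direction of $\mathbb R^B$, and its law has no atoms. Therefore $\Lambda$ has no atoms. Take $c_k$ to be a $(1-\alpha)$-quantile of $\Lambda$. For $k\ge k_0$, part (i) gives $\mathbb P(\Lambda\le1)>1-\alpha$, so $c_k<1$. ∎

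### A.5 Proof of Theorem 2.7

The digits of $\theta$ will be revealed at random times, with occasional long delays.

**Step 1: The model.** Let $\pi$ be a finitely supported distribution on $(0,1/2]$. Define a stationary binary *stream* $(R_x)$ as follows. Given the current rate $\lambda_x$, draw $R_x\sim\mathrm{Bernoulli}(\lambda_x)$. If $R_x=0$, keep the rate. If $R_x=1$, draw $\lambda_{x+1}$ afresh with probabilities proportional to $\lambda\pi(\lambda)$. The pair $(\lambda_x,R_x)$ is a finite irreducible aperiodic Markov chain, and the stationary law of $\lambda_x$ is $\pi$.

Put $\omega_j:=\log(j+2)$. In Steps 3 and 4 we choose integers $2\le\ell_1<\ell_2<\cdots$, integers $t_j>\ell_j$, and laws $\pi_j$ on $(0,1/\ell_j]$, such that

- (a) $\ell_{j+1}\ge j^2t_j$ for large $j$;
- (b) $\mathfrak B_{t_j}\omega_j\sqrt{\ell_j}\to0$;
- (c) $\pi_j(\{1/\ell_j\})\to1$ and $\sum_j\pi_j((0,1/t_j])=\infty$.

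Take independent streams $(R_{j,x})_x$ built from the $\pi_j$, and independent i.i.d. standard Gaussians $G_x$. Let $[\theta]_j$ be $\theta$ truncated to $d_j:=\lceil\log_2(\omega_{j+1}\sqrt{\ell_{j+1}})\rceil$ binary digits. The observation is
$$Z_x:=\big(G_x,\ (R_{j,x},\,R_{j,x}[\theta]_j)_{j\ge1}\big).$$

Let $\tau_j:=\min\{x\ge1:R_{j,x}=1\}$. For $\omega_j\ell_j\le n<\omega_{j+1}\ell_{j+1}$, put
$$T_n:=\bar G_n+[\theta]_j\mathbf 1\{\tau_j\le n\},$$
and define $T_n$ arbitrarily for smaller $n$. Then $\mathbb P(\tau_j>n)\le1-\pi_j(\{1/\ell_j\})+e^{-\omega_j}\to0$, and $\sqrt n\,2^{-d_j}\le\omega_{j+1}^{-1/2}\to0$. So Condition C holds uniformly in $\theta$, with $\sigma=1$.

**Step 2: The lower bound.** The events $\{\tau_j>t_j\}$ are independent, with probabilities at least $\pi_j((0,1/t_j])/4$. By (c), infinitely many of them occur almost surely. By (a), the probabilities $\mathbb P(\tau_{i+1}\le t_i)\le t_i/\ell_{i+1}$ are summable. So almost surely there are infinitely many $j$ such that $\tau_i>t_j$ for all $i\ge j$.

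Fix such a realization of the streams and the Gaussians. For these $j$, the data up to time $t_j$ depend on $\theta$ only through $[\theta]_{j-1}$. Hence $\vartheta_{t_j}$ takes at most $2^{d_{j-1}}\le2\omega_j\sqrt{\ell_j}$ values as $\theta$ varies. The set of $\theta$ with $|\vartheta_{t_j}-\theta|\le K\mathfrak B_{t_j}$ thus has Lebesgue measure at most $4K\mathfrak B_{t_j}\omega_j\sqrt{\ell_j}$, which tends to zero by (b).

It follows that $\sup_t|\vartheta_t-\theta|/\mathfrak B_t=\infty$ for almost every $\theta$. Fubini's theorem gives the stated conclusion.

**Step 3: Part (i).** Start from $\ell_1=2$. Given $\ell_j$, choose $t_j>\ell_j$ with $\mathfrak B_{t_j}\omega_j\sqrt{\ell_j}\le1/j$, and put $\ell_{j+1}:=j^2t_j$. Let $\pi_j$ place mass $1/(j+1)$ at $1/t_j$ and the rest at $1/\ell_j$. Conditions (a)–(c) hold.

Each stream is mixing in the ergodic-theoretic sense, and a countable independent product of mixing systems is mixing. So the data are ergodic.

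**Step 4: Part (ii).** Put
$$\ell_j:=((j+1)!)^3,\qquad b_j:=1\vee\max_{\ell_j\le t\le j\ell_j}\sqrt t\,\mathfrak B_t .$$
The hypothesis gives $b_j=j^{o(1)}$. Let $L_j:=\lceil\omega_j^4b_j^2\rceil=j^{o(1)}$ and $t_j:=L_j\ell_j$. Since $L_j\le j$ for large $j$, conditions (a) and (b) hold.

Next put
$$I_j:=\lceil\log_{4/3}L_j\rceil=o(\log j),\qquad\delta_j:=\tfrac12\wedge j^{-1/I_j}\to0 .$$
Let $\pi_j$ give the rate $(3/4)^i/\ell_j$ a mass $p_i\propto\delta_j^i$, for $0\le i\le I_j$. Then $p_0\ge1-\delta_j$, and $p_{I_j}\ge1/(2j)$ for large $j$. So (c) holds.

It remains to prove strong mixing. Let $\varrho_j(d)$ be the maximal correlation between $(R_{j,x})_{x\le0}$ and $(R_{j,x})_{x\ge d}$. For fixed $j$, the finite Markov structure gives $\varrho_j(d)\to0$ as $d\to\infty$. We claim that also
$$\varrho_j(1)\le2\sqrt{\delta_j}. \tag{12}$$

The past and future of stream $j$ are conditionally independent given its rate $\lambda_1$. The future depends on $\lambda_1$ only through $\tau_j$, which is conditionally geometric. So it suffices to show that $\sum_ip_i(\mathbb E_if)^2\le4\delta_j$ for every $f=f(\tau_j)$ with mean zero and variance one. Here $\mathbb E_i$ is expectation under the $i$th rate.

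For $\lambda\le1/2$, consider the likelihood ratio of the geometric law with rate $3\lambda/4$ to the one with rate $\lambda$. Its second moment under the latter is $9(1-\lambda)/(8-9\lambda)\le2$. By Cauchy–Schwarz,
$$\sum_{i\ge1}p_i(\mathbb E_if)^2\le2\delta_j\sum_{i\ge1}p_{i-1}\mathbb E_{i-1}f^2\le2\delta_j .$$
Since $p_0\mathbb E_0f=-\sum_{i\ge1}p_i\mathbb E_if$ and $p_0\ge1/2$, Cauchy–Schwarz also gives $p_0(\mathbb E_0f)^2\le2\delta_j$. This proves (12).

By the Csáki–Fischer theorem (see [11]), the maximal correlation for a countable family of independent pairs is the supremum of the individual maximal correlations. Therefore, for every $\theta$,
$$\mathsf a(d)\le\sup_j\varrho_j(d).$$
The right side tends to zero, because $\varrho_j(d)\le2\sqrt{\delta_j}$ with $\delta_j\to0$, and $\varrho_j(d)\to0$ for each fixed $j$. ∎

## B Additional discussions

### B.1 The almost-sure definition of an AsympCS

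Definition 2.1 of [1] asks for a nonasymptotic confidence sequence, possibly unknown, whose half-width $L_t^\star$ is almost surely equivalent to the reported half-width $L_t$. The intervals of Design S satisfy this definition for each fixed $k$ and $m$.

To see this, apply Theorem 2.3 to the events used for (8), and let $J\to\infty$ and then $y\to\infty$. This gives $R<\infty$ almost surely. By (11), $|\hat\theta_t-\theta|=o(L_t)$ almost surely. So $L_t^\star:=L_t\vee|\hat\theta_t-\theta|$ always covers, and it equals $L_t$ for all large $t$. The eventual-inclusion requirement of [7] holds as well. By Theorem 2.1 and the law of the iterated logarithm, the same is true of the intervals in Corollary 2.2.

### B.2 Computing the estimator of Theorem 2.1

Each $M_{t,i}$ may be replaced by the median over $\lceil\log^2t\rceil$ independent random subsamples. Step 2 of Section A.1 leaves a margin of $\delta$ in each majority. By Hoeffding's inequality, sampling overturns such a majority with probability at most $\exp(-2\delta^2\log^2t)$. These bounds are summable over $t$ and $i$. Theorem 2.1 therefore holds with $O(\log^3t)$ evaluations of $T$ at time $t$.
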